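\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\title{The isomorphism type of the congruence kernel of a rank one lattice over a non-archimedean local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\begin{document}
\maketitle

\section*{Abstract}
Let $\mathbf G$ be an absolutely almost simple group of rank one over a non-archimedean local field $k_v$, and let $\Gamma$ be a lattice in $\mathbf G(k_v)$. For $\mathbf G$ simply connected and $\Gamma$ arithmetic, Mason, Premet, Sury and Zalesskii showed that the congruence kernel is a free profinite product of $\hat F_\omega$ and, in the non-uniform case, an unspecified family of elementary abelian groups. We identify the kernel up to isomorphism. All non-uniform arithmetic lattices in characteristic $p$, in groups of any isogeny type, have one and the same explicit congruence kernel. We also drop arithmeticity. For every lattice and every countably based profinite completion we give a complete set of invariants of the kernel, and we show that its torsion-free factor is $\hat F_\omega$ for the congruence topology over any finitely generated commutative ring. Finally, a congruence kernel defined by only some of the primes can determine the norms of the omitted ones.

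\medskip
\noindent{\it 2020 Mathematics Subject Classification}: 20G30, 20H05, 20E08, 20E18.

\section*{Introduction}

Let $k$ be a global field, let $S$ be a finite non-empty set of places which includes the archimedean ones, and let $\OO$ be the ring of $S$-integers. Let $\mathbf G\le\mathbf{GL}_n$ be a connected, absolutely almost simple $k$-group. A subgroup $\Gamma$ of finite index in $\mathbf G(\OO)$ has a profinite completion $\hat\Gamma$ and a congruence completion $\overline\Gamma$. The kernel $C(\Gamma)$ of $\hat\Gamma\to\overline\Gamma$ is Serre's {\it congruence kernel} [S1]. When it is infinite, the congruence subgroup problem becomes the problem of saying which profinite group it is.

Mel'nikov [Me1] proved that the congruence kernel of ${\rm SL}_2(\ZZ)$ is $\hat F_\omega$, the free profinite group of countably infinite rank, and Zalesskii [Za2] extended this to the arithmetic lattices in ${\rm SL}_2(\mathbb R)$. Suppose now that $\Gamma$ is a lattice in $\mathbf G(k_v)$, where $v$ is non-archimedean and $\mathbf G$ has $k_v$-rank one. Lubotzky [L] proved that $C(\Gamma)$ is infinite, and Zalesskii [Za1] decomposed it when $\mathbf G=\mathbf{SL}_2$. The most precise general result known to us is that of Mason, Premet, Sury and Zalesskii [MPSZ, Theorems A and B]. For simply connected $\mathbf G$ they show that $C(\Gamma)\cong\hat F_\omega$ if $\Gamma$ is cocompact, and that otherwise
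$$C(\Gamma)\cong\hat F_\omega\amalg N(\Gamma).$$
Here $\amalg$ is the free profinite product, and $N(\Gamma)$ is a free profinite product of copies of
$$E_p=(\ZZ/p\ZZ)^{2^{\aleph_0}},\qquad p={\rm char}\,k.$$

Thus the {\it form} of the decomposition depends only on $p$. This does not yet give the isomorphism type. An infinite free profinite product depends on the space which indexes the factors and on the way they vary over it, and neither is specified in [MPSZ]. Our first result settles this point and removes the hypothesis of simple connectedness.

For a profinite group $H$ and a profinite space $X$, let $H^{\amalg X}$ be the free profinite product of the {\it constant} family $H$ over $X$. It is characterized by the property that its homomorphisms to a finite group $Q$ are the locally constant maps $X\to\Hom(H,Q)$. (All homomorphisms of profinite groups are continuous.) Let $\XX$ be the Cantor set, and put
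$$\mathcal C_p=\hat F_\omega\amalg E_p^{\amalg\XX}.$$

\medskip
\noindent{\bf Theorem A.} {\it Let $\Gamma$ be an arithmetic lattice in $\mathbf G(k_v)$, where $\mathbf G$ has any isogeny type. Then $C(\Gamma)\cong\hat F_\omega$ if $\Gamma$ is cocompact, and $C(\Gamma)\cong\mathcal C_p$ if $\Gamma$ is non-uniform.}
\medskip

We deduce this from results in which arithmeticity plays no part. Let $\mathbf G$ be defined only over $k_v$, and let $\Gamma$ be {\it any} lattice in $\mathbf G(k_v)$. By a {\it completion} of $\Gamma$ we mean a countably based profinite group $K$ containing $\Gamma$ as a dense subgroup. Let $\Gamma_1,\dots,\Gamma_c$ be the cusp groups of $\Gamma$ (see Section 1), so that $c=0$ in the cocompact case. Put
$$C(\Gamma,K)=\ker(\hat\Gamma\to K),\qquad C_i=\ker(\hat\Gamma_i\to K).$$
For a profinite group $P$ and a finite simple group $A$, abelian or not, let $r_A(P)\le\infty$ be the supremum of those $t$ for which $P$ maps onto $A^t$.

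\medskip
\noindent{\bf Theorem B.} {\it For every lattice $\Gamma$ and every completion $K$,
$$C(\Gamma,K)\cong P\amalg C_1^{\amalg\XX}\amalg\dots\amalg C_c^{\amalg\XX},$$
where $P$ is projective. Two such kernels, possibly arising from different groups and fields, are isomorphic if and only if they have the same numbers $r_A(P)$ and the same set of isomorphism types of non-trivial groups $C_i$.}
\medskip

For congruence topologies over commutative rings we can compute $P$. Let $\mathbf U$ denote the unipotent radical of a minimal parabolic $k_v$-subgroup of $\mathbf G$.

\medskip
\noindent{\bf Theorem C.} {\it Let $\Gamma$ be any lattice, and let $K$ be a completion which is a closed subgroup of $\GL_n(R)$ for some commutative profinite ring $R$. Then
$$C(\Gamma,K)\cong\hat F_\omega\amalg C_1^{\amalg\XX}\amalg\dots\amalg C_c^{\amalg\XX},\eqno(*)$$
unless, for some prime $\ell$, an open subgroup of $K$ is a free pro-$\ell$ product with a non-abelian free pro-$\ell$ factor. In particular $(*)$ holds in the following cases.
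\begin{itemize}
\item[(i)] $\Gamma$ is embedded in $\GL_n(R_0)$, where $R_0$ is any finitely generated commutative ring, and $K$ is defined by the ideals of finite index in $R_0$.
\item[(ii)] $\Gamma$ is embedded in $\GL_n(\OO)$, and $K$ is its closure in $\prod_{w\in\Pi}\GL_n(\OO_w)$, where $\Pi$ is any non-empty set of primes of $\OO$.
\end{itemize}
If $(*)$ holds, $\Gamma$ is non-uniform and $\mathbf U$ is commutative, then $C(\Gamma,K)\cong\mathcal C_p$.}
\medskip

A cocompact lattice is finitely generated, so (i) applies to all of them and gives $\hat F_\omega$. The last assertion covers, for instance, non-arithmetic lattices in ${\rm SL}_2(k_v)$. The next result shows that the commutativity of $\mathbf U$ is needed there, and that Theorem A needs every prime.

\medskip
\noindent{\bf Theorem D.} {\it Let $\Gamma\le\mathbf G(\OO)$ be a non-uniform arithmetic lattice. Let $C^\Pi(\Gamma)$ be the kernel in Theorem C(ii), and let $\Pi'$ be the set of primes of $\OO$ outside $\Pi$.
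\begin{itemize}
\item[(i)] $C^\Pi(\Gamma)\cong\mathcal C_p$ if and only if $\Pi'$ is empty or $\mathbf U$ is commutative.
\item[(ii)] If $\dim[\mathbf U,\mathbf U]=1$, as for $\mathbf G=\mathbf{SU}_3$, then the profinite group $C^\Pi(\Gamma)$ determines the number of primes of each norm in $\Pi'$.
\end{itemize}}

So a single lattice in $\mathbf{SU}_3$ has $2^{\aleph_0}$ pairwise non-isomorphic kernels $C^\Pi(\Gamma)$. For finite $\Pi$ the kernel determines all but finitely many Euler factors of the zeta function of $k$.

As in [MPSZ], we start from the Raghunathan--Lubotzky description of the quotient of the Bruhat--Tits tree. Free decompositions of normal subgroups of free profinite products are due to Zalesskii [Za1, Theorem 2.1]. In Section 2 we prove a version with constant families over explicit spaces, by a wreath product argument of the kind used in [RS]. The invariants $r_A$, and the way they are used in Section 3, come from Mel'nikov's work on normal subgroups of free profinite groups [Me2]. In Section 4 we replace strong approximation, which is not available here, by a study of commuting normal subgroups and chief factors. That commuting normal subgroups force freeness is the theme of Haran's diamond theorem [H]. Section 5 gives a uniform version of a commutator argument which is carried out type by type in [MPSZ].

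Our results have two limitations. First, we do not treat archimedean $v$, and in particular we do not determine the congruence kernels of the Bianchi groups; see [GJPZ] and [Za3] for partial results. Secondly, we do not exclude the exception in Theorem C for every $R$. An instance of it would contradict the conjecture of Lubotzky and Shalev [LS, Conjecture 3.8] on linear representations of free pro-$\ell$ groups. None of our results assumes that conjecture.

\section{Lattices: discrete results}

Throughout, a {\it lattice} is a lattice in $\mathbf G(k_v)$, where $\mathbf G$ is connected and absolutely almost simple of $k_v$-rank one. A lattice is Zariski dense [Mar, II.4.4], and so is not virtually solvable. The next theorem is due to Raghunathan [R] and Lubotzky [L, Theorem 6.1]; see also [Ba]. The graph of groups in it is obtained from the quotient of the Bruhat--Tits tree by contracting each cuspidal ray to a vertex.

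\begin{thm}
A lattice $\Gamma$ is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finite except for the cusp groups $\Gamma_1,\dots,\Gamma_c$. We have $c=0$ if and only if $\Gamma$ is cocompact. If $c>0$, then ${\rm char}\,k_v=p>0$ and $\Gamma_i=\Gamma\cap\mathbf P_i(k_v)$ for a minimal parabolic $k_v$-subgroup $\mathbf P_i$. If $\mathbf U_i$ is the unipotent radical of $\mathbf P_i$, then $\Gamma\cap\mathbf U_i(k_v)$ is cocompact in $\mathbf U_i(k_v)$ and has finite index in $\Gamma_i$.
\end{thm}

In particular $\Gamma_i$ and $\hat\Gamma_i$ are virtually nilpotent of finite exponent, and hence locally finite.

\begin{lem}
Every completion $K$ of $\Gamma$ has an open normal subgroup $K'$ such that
$$\Gamma\cap K'=F_r*\Theta_1*\dots*\Theta_m,$$
where $F_r$ is free of finite rank $r\ge5$, each $\Theta_j$ is a $\Gamma$-conjugate of some $\Gamma_i\cap K'$, and every $i$ occurs.
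\end{lem}

\noindent{\bf Proof.} Choose $K'$ to meet the edge groups and the finite vertex groups trivially. Bass--Serre theory [S2] gives a decomposition of the stated form for some $r\ge0$. Since $\Gamma$ is not virtually solvable, $r+m\ge2$. If we replace $K'$ by an open normal subgroup $K''$ of $K$ of index $N$ in $K'$, the free rank becomes
$$1+N\Big(r+m-1-\sum_j|\Theta_j:\Theta_j\cap K''|^{-1}\Big).$$
The $\Theta_j$ are infinite, so this tends to infinity as $K''$ shrinks. \hfill$\Box$

\begin{lem}
If $\Gamma\le\mathbf G(\OO)$ is arithmetic, then $\mathbf U_i$ and $\mathbf P_i$ are defined over $k$.
\end{lem}

\noindent{\bf Proof.} The Zariski closure $\mathbf H$ of $\Gamma\cap\mathbf U_i(k_v)$ is defined over $k$. The quotient $\mathbf U_i/\mathbf H$ is affine because $\mathbf U_i$ is unipotent. A regular function on it, defined over $k_v$, gives a polynomial on the affine space $\mathbf U_i$. By cocompactness this polynomial is bounded on $\mathbf U_i(k_v)$, so it is constant. Hence $\mathbf H=\mathbf U_i$. The group $\mathbf P_i$ is the reduced normalizer of $\mathbf U_i$, and $k_v/k$ is separable, so $\mathbf P_i$ is also defined over $k$. \hfill$\Box$

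\section{Normal subgroups of free profinite products}

\begin{thm}
Let $H=H_0\amalg\dots\amalg H_m$, and let $\pi:H\to K$ be an epimorphism of profinite groups. For $j\ge1$ put $K_j=\pi(H_j)$ and $N_j=H_j\cap\ker\pi$. Let $P$ be the kernel of the induced map
$$\overline H=H_0\amalg K_1\amalg\dots\amalg K_m\longrightarrow K.$$
Then
$$\ker\pi\cong P\amalg N_1^{\amalg K/K_1}\amalg\dots\amalg N_m^{\amalg K/K_m}.$$
\end{thm}

\noindent{\bf Proof.} A profinite group is determined by the functor of its homomorphisms to finite groups. It is therefore enough to match the homomorphisms from the two sides to a finite group $Q$, naturally in $Q$.

For a profinite group $L$ with a homomorphism $h\mapsto\bar h$ to $K$, let $Z(L)$ be the set of continuous maps $f:K\times L\to Q$ such that
$$f(y,hh')=f(y,h)\,f(y\bar h,h').$$
The group $\mathcal U$ of continuous maps $u:K\to Q$ with $u(1)=1$ acts on $Z(L)$ by
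$$(uf)(y,h)=u(y)f(y,h)u(y\bar h)^{-1}.$$
Each $f$ factors through $(K/K')\times L$ for some open normal $K'$. Such maps are the same as lifts of $L\to K/K'$ to homomorphisms $L\to Q\wr(K/K')$. The universal property of the free product therefore gives $\mathcal U$-equivariant bijections
\begin{equation}
Z(H)=\prod_{j\ge0}Z(H_j),\qquad Z(\overline H)=Z(H_0)\times\prod_{j\ge1}Z(K_j).
\end{equation}

Let $N$ and $K_L$ be the kernel and image of $L\to K$. By [RZ, Proposition 2.2.2] there are a continuous section $s:K_L\to L$ with $s(1)=1$, and a closed set $X\ni1$ of representatives for $K/K_L$. These choices do not involve $Q$. For $f\in Z(L)$ define
$$\xi_x(g)=f(x,g),\qquad\eta(xy)=f(x,s(y))\qquad(x\in X,\ g\in N,\ y\in K_L).$$
Then $\xi$ is a locally constant map $X\to\Hom(N,Q)$, and $\eta:K\to Q$ is a continuous map equal to $1$ on $X$. Every such pair comes from exactly one $f$, namely
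$$f(xy,h)=\eta(xy)^{-1}\;\xi_x\big(s(y)\,h\,s(y\bar h)^{-1}\big)\;\eta(xy\bar h).$$
An element $u\in\mathcal U$ acts on the two coordinates separately. It sends $\xi_x$ to $u(x)\xi_xu(x)^{-1}$ and $\eta(xy)$ to $u(x)\eta(xy)u(xy)^{-1}$. For the group $K_L$ itself only the coordinate $\eta$ is present. Hence, equivariantly,
\begin{equation}
Z(L)\cong\Hom(N^{\amalg K/K_L},Q)\times Z(K_L).
\end{equation}
If $K_L=K$, then $X=\{1\}$. In this case $\mathcal U$ acts trivially on the first factor and simply transitively on the second.

Put $Y=\prod_{j\ge1}\Hom(N_j^{\amalg K/K_j},Q)$. By (1), and by (2) applied to $H_1,\dots,H_m$ and then to $\overline H$,
$$Z(H)\cong Z(\overline H)\times Y\cong\Hom(P,Q)\times Z(K)\times Y.$$
Each $\mathcal U$-orbit on the right has exactly one point whose middle coordinate is the constant map $1$. Applying (2) to $H$, we conclude that
$$\Hom(\ker\pi,Q)\cong Z(H)/\mathcal U\cong\Hom(P,Q)\times Y.$$
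All these bijections are natural in $Q$. \hfill$\Box$

\section{Arbitrary completions: profinite results}

Let $K$ be a completion of a lattice $\Gamma$. Passing to $\Gamma\cap K'$ and $K'$, with $K'$ as in Lemma 1.2, does not change $C=C(\Gamma,K)$. In this section and the next we therefore assume that
$$\hat\Gamma=\hat F_r\amalg\hat\Theta_1\amalg\dots\amalg\hat\Theta_m,\qquad r\ge5.$$
Let $K_j$ be the closure of $\Theta_j$ in $K$, and put
$$N_j=C\cap\hat\Theta_j,\qquad\overline H=\hat F_r\amalg K_1\amalg\dots\amalg K_m,\qquad P=\ker(\overline H\to K).$$
Up to isomorphism and repetition, the $N_j$ are the groups $C_i$. The group $P$ is countably based.

The letter $V$ will denote an open normal subgroup of $\overline H$ containing $P$. Let $V^*$ be the closed subgroup generated by the $\overline H$-conjugates of the groups $V\cap K_j$. By the Kurosh theorem for open subgroups [RZ, Theorem 9.1.9], $V$ is the free profinite product of finitely many of these conjugates and a free profinite group isomorphic to $V/V^*$. The rank $s(V)$ of the latter is finite and satisfies
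$$s(V)\ge1+(r-1)\,|\overline H:V|.$$
So $s(V)\to\infty$ as $V$ shrinks to $P$.

\begin{lem}
Every homomorphism $\mu$ from $P$ to a finite group extends, for all sufficiently small $V$, to a homomorphism on $V$ which is trivial on $V^*$.
\end{lem}

\noindent{\bf Proof.} Choose an open normal subgroup $M$ of $\overline H$ with $M\cap P\le\ker\mu$, and extend $\mu$ to $PM$, trivially on $M$. Since $P\cap K_j=1$, compactness shows that $V\le PM$ and $V\cap K_j\le M$ for all $j$ once $V$ is small. Then $V^*\le M$. \hfill$\Box$

\begin{lem}
Let $\mu:P\to B$ and $\alpha:D\to B$ be epimorphisms, with $D$ finite.
\begin{itemize}
\item[(a)] The map $\mu$ lifts to $D$. Thus $P$ is projective.
\item[(b)] If $A=\ker\alpha$ is a minimal normal subgroup of $D$, then $\mu$ has a surjective lift, unless $A$ is simple, $D\cong A\times B$ over $B$, and $r_A(P)=r_A(B)$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Extend $\mu$ as in Lemma 3.1, with $s(V)\ge|D|$. By Gasch\"utz's lemma [RZ, Proposition 2.5.4] the epimorphism $V/V^*\to B$ lifts to an epimorphism $\psi:V\to D$. Restriction to $P$ proves (a).

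The group $\psi(P)$ is normal in $D$, and $A\psi(P)=D$. If $\psi(P)\ne D$, then minimality gives $A\cap\psi(P)=1$. Hence $D=A\times\psi(P)$ and $A$ is simple. Suppose in addition that $r_A(P)>r_A(B)$. Then some epimorphism $\beta:P\to A$ does not factor through $\mu$. As $A$ is simple, $\beta(\ker\mu)=A$, so $(\beta,\mu)$ maps $P$ onto $A\times B$. \hfill$\Box$

\begin{cor}
Among the groups which arise in this way, $P$ is determined up to isomorphism by the numbers $r_A(P)$. Moreover $P\cong\hat F_\omega$ if and only if they are all infinite.
\end{cor}

\noindent{\bf Proof.} Let $P'$ be another such group with the same invariants. Suppose we have epimorphisms $P\to D\to B$ and $P'\to B$, with $D$ finite. We claim that $P'\to B$ lifts to an epimorphism onto $D$. By induction we may assume that $A=\ker(D\to B)$ is minimal normal. The exception in Lemma 3.2(b) cannot occur for $P'$, because $D\cong A\times B$ implies
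$$r_A(P')=r_A(P)\ge r_A(D)>r_A(B).$$
This proves the claim, which also holds with $P$ and $P'$ interchanged. Start from $B=1$ and apply the claim alternately on the two sides, running through countable bases of open normal subgroups. This exhibits $P$ and $P'$ as the limit of the same sequence of finite groups.

If all $r_A(P)$ are infinite, then by Lemma 3.2 every finite embedding problem for $P$ has a surjective solution. Hence $P\cong\hat F_\omega$ by Iwasawa's theorem [RZ, Corollary 3.5.10]. The converse is clear. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem B.} The group $K_j$ has finite exponent, whereas $K$ contains $F_r$. So $K/K_j$ is infinite. It is also a homogeneous, countably based profinite space, and is therefore homeomorphic to $\XX$. By Theorem 2.1,
$$C\cong P\amalg N_1^{\amalg\XX}\amalg\dots\amalg N_m^{\amalg\XX}.$$
Since $\XX\sqcup\XX\cong\XX$, repeated factors may be inserted or deleted. This gives the stated decomposition. Together with Corollary 3.3 it also shows that the invariants determine $C$.

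It remains to recover the invariants from $C$. The group $P$ is projective, hence torsion-free, and the other factors are topologically generated by torsion elements. So $P$ is the quotient of $C$ by the closed subgroup generated by its torsion elements.

Every finite subgroup of $\hat\Gamma$ lies in a conjugate of a free factor, and distinct conjugates of free factors meet trivially; see [HR] and [RZ, Theorem 9.1.12]. A non-trivial locally finite subgroup of $C$ therefore lies in a unique conjugate of some $\hat\Theta_j$. Thus the maximal non-trivial locally finite subgroups of $C$ are exactly the $\hat\Gamma$-conjugates of the non-trivial $N_j$. \hfill$\Box$

\section{Linear completions}

We keep the notation of Section 3 and examine what the finiteness of some $r_A(P)$ implies for $K$. We call $K$ {\it linear} if it is a closed subgroup of $\GL_n(R)$, with $R$ a commutative profinite ring. Such a ring is the product of local rings $R_{\mathfrak m}$, indexed by its open maximal ideals $\mathfrak m$.

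\begin{lem}
If $K$ is linear and $A$ is a non-abelian finite simple group, then $r_A(P)=\infty$.
\end{lem}

\noindent{\bf Proof.} Suppose that $r_A(P)<t<\infty$. Let $Q$ be a direct power of $A$ with $|Q|>2n$, and let $W=A\wr Q$ be the regular wreath product. For small $V$ there is an epimorphism $V\to W^t$. Let $T$ be the image of $P$, and let $T_1,\dots,T_t$ be its projections. Each $T_i$ is normal in $W$, so all its composition factors are isomorphic to $A$, and $T_i=[T_i,W]$. As $T$ is normal in $W^t$, it follows that $T=T_1\times\dots\times T_t$. Each non-trivial $T_i$ maps onto $A$, so some $T_i$ is trivial. Hence $W$ is a quotient of the open subgroup $V/P$ of $K$.

Thus $W$ is a quotient of a subgroup $L$ of $\GL_n(R')$, for some finite commutative ring $R'$. For each maximal ideal $\mathfrak m$ of $R'$ let $L_{\mathfrak m}$ be the kernel of $L\to\GL_n(R'/\mathfrak m)$. The intersection of these kernels is nilpotent. The base group $A^Q$ is perfect and is the only minimal normal subgroup of $W$. If the image of every $L_{\mathfrak m}$ contained it, then so would the image of their iterated commutator, which is nilpotent. Hence some $L_{\mathfrak m}$ has trivial image, and $W$ is a section of $\GL_n(\FF_q)$ for some $q$.

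Choose a prime $\ell$ dividing $|A|$ but not $q$. Some $\ell$-subgroup of $\GL_n(\FF_q)$ maps onto $(\ZZ/\ell\ZZ)^{|Q|}$. But such a subgroup is monomial over $\overline{\FF}_q$, and so is generated by at most $2n$ elements. This is a contradiction. \hfill$\Box$

\begin{lem}
Let $A=\ZZ/\ell\ZZ$ and suppose that $r_A(P)<\infty$. Then $r_A(P)=0$, and the following hold.
\begin{itemize}
\item[(a)] For every $V$, the groups $V$ and $V/P$ have the same maximal pro-$\ell$ quotient. In particular $K$ maps onto a non-abelian free pro-$\ell$ group.
\item[(b)] If $L_1,L_2$ are non-trivial closed normal subgroups of $K$ with $[L_1,L_2]=1$, then $L_1=L_2$ and this group has order $2$.
\item[(c)] A finite intersection of non-trivial closed normal subgroups of $K$ is non-trivial.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Suppose that $P$ maps onto $A$. By Lemma 3.1, for all small $V$ the image of $P$ in the maximal pro-$\ell$ quotient of $V/V^*$ is non-trivial. A non-trivial closed normal subgroup of a free pro-$\ell$ group of finite rank $s\ge2$ needs at least $s$ generators, by Schreier's formula and [RZ, Proposition 8.6.3]. So $r_A(P)\ge s(V)$ for all small $V$, contrary to hypothesis. Hence $r_A(P)=0$. It follows that $P$ has trivial image in every pro-$\ell$ group, which gives (a).

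For (b), take $1\ne x_i\in L_i$ and put $z=(x_1-1)(x_2-1)\in\FF_\ell[K]$. Suppose that $x_1\ne x_2$. Then $x_1$ has coefficient $-1$ in $z$, so we can choose $V$ such that $z$ has non-zero image in $\FF_\ell[Q]$, where $Q=\overline H/V$.

By (a), the right $\FF_\ell[Q]$-module $H_1(V,\FF_\ell)$ is a quotient of $V/P$. For $y\in V/P$ we have $[y,x_1]\in L_1$, and hence $[[y,x_1],x_2]=1$. So $z$ annihilates $H_1(V,\FF_\ell)$. By Shapiro's lemma this module is $H_1(\overline H,\FF_\ell[Q])$. Since $\hat F_r$ is a free factor of $\overline H$, it contains
$$H_1(\hat F_r,\FF_\ell[Q])=\ker\big(\FF_\ell[Q]^r\to\FF_\ell[Q]\big).$$
Therefore right multiplication by $z$ on $\FF_\ell[Q]^r$ has rank at most $|Q|$, that is,
$$r\,\dim\big(\FF_\ell[Q]z\big)\le|Q|.$$
On the other hand $\FF_\ell[Q]z$ has a basis consisting of translates $gz$. Their supports cover $Q$ and have at most four elements each. So $\dim(\FF_\ell[Q]z)\ge|Q|/4$, which contradicts $r\ge5$. Thus $x_1=x_2$ for all choices, and (b) follows.

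Normal subgroups which meet trivially commute, so (c) follows from (b) by induction. \hfill$\Box$

\medskip
We shall use Zassenhaus' theorem that the solvable subgroups of $\GL_n$ over a field have derived length bounded in terms of $n$.

\begin{thm}
If $K$ is linear and $P\not\cong\hat F_\omega$, then there is a prime $\ell$ such that $r_{\ZZ/\ell\ZZ}(P)=0$ and $K$ is virtually pro-$\ell$. For small $V$, the open subgroup $V/P$ of $K$ is then a free pro-$\ell$ product with a non-abelian free pro-$\ell$ factor.
\end{thm}

\noindent{\bf Proof.} By Corollary 3.3 and Lemma 4.1, the hypothesis of Lemma 4.2 holds for some $\ell$. Let $\Omega$ consist of the elements of $K$ which are trivial in $\GL_n(R/\mathfrak m)$ when $\ell\in\mathfrak m$, and trivial in $\GL_n(R_{\mathfrak m})$ when $\ell\notin\mathfrak m$. This is a closed normal pro-$\ell$ subgroup.

A Sylow pro-$\ell$ subgroup $L$ of $K$ is not solvable, by Lemma 4.2(a). But $L/\Omega$ embeds in $\prod_{\mathfrak m}\GL_n(R/\mathfrak m)$, and so is solvable by Zassenhaus' theorem. Hence $\Omega$ is infinite. By Lemma 4.2(b) its centralizer in $K$ is trivial.

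Consider the chief factors of $K$ in the finite $K$-invariant quotients of $\Omega$. They are simple $\FF_\ell[K]$-modules. We claim that they fall into at most $n^2$ isomorphism classes.

For $\ell\in\mathfrak m$, let $\mathcal S_{\mathfrak m}$ be the set of isomorphism classes of composition factors of $M_n(R/\mathfrak m)$, regarded as an $\FF_\ell[K]$-module by conjugation. A simple $(R/\mathfrak m)[K]$-module is isotypic over $\FF_\ell[K]$, so $|\mathcal S_{\mathfrak m}|\le n^2$. For $\ell\notin\mathfrak m$ put $\mathcal S_{\mathfrak m}=\emptyset$.

Let $M_0,\dots,M_{n^2}$ be pairwise non-isomorphic simple $\FF_\ell[K]$-modules, and put $I_j=\{\mathfrak m: M_j\notin\mathcal S_{\mathfrak m}\}$. Every $\mathfrak m$ lies in some $I_j$. By Lemma 4.2(c), one of the maps
$$K\longrightarrow\prod_{\mathfrak m\in I_j}\GL_n(R_{\mathfrak m})$$
is therefore injective. For this $j$, the group $\Omega$ embeds in the product of the first congruence subgroups of the $\GL_n(R_{\mathfrak m})$ with $\mathfrak m\in I_j$ and $\ell\in\mathfrak m$. Modulo any open ideal, these have $K$-invariant filtrations with factors $M_n(R/\mathfrak m)$. By the Jordan--H\"older theorem, $M_j$ is not among our chief factors. This proves the claim.

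Consequently some open subgroup $K'$ of $K$ acts trivially on all these chief factors. By coprime action, a pro-$q$ subgroup of $K'$ with $q\ne\ell$ centralizes $\Omega$, and so is trivial. Thus $K'$ is a pro-$\ell$ group. If $V/P\le K'$, then by Lemma 4.2(a) the group $V/P$ is the maximal pro-$\ell$ quotient of $V$. The last assertion now follows from the Kurosh decomposition of $V$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem C.} The first assertion follows from Theorem B and Theorem 4.3.

A finitely generated commutative ring is residually finite and has countably many ideals. So in cases (i) and (ii) the group $K$ is a completion. Suppose that $P\not\cong\hat F_\omega$. By Theorem 4.3 there is a subgroup $\Gamma'$ of finite index in $\Gamma$ whose reduction is an $\ell$-group modulo each maximal ideal involved in the definition of $K$. By Zassenhaus' theorem, some term of the derived series of $\Gamma'$ is trivial modulo the intersection of these ideals.

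In case (i) this intersection is the nilradical of $R_0$, which is nilpotent. In case (ii), with $\Pi$ infinite, it is zero. Either way $\Gamma'$ is solvable, which is false. If $\Pi$ is finite, Lemma 4.2(c) embeds $K$ in a single $\GL_n(\OO_w)$. Then Theorem 4.3 contradicts the theorem of Barnea and Larsen [BL] that a non-abelian free pro-$\ell$ group is not a closed subgroup of $\GL_n$ over a local field. So $(*)$ holds in both cases.

Finally let $\Gamma$ be non-uniform and $\mathbf U$ commutative. Then $\Gamma\cap\mathbf U_i(k_v)$ is an elementary abelian $p$-group of finite index in $\Gamma_i$. Its closure $\Theta$ in $\Gamma_i$, for the topology induced by $K$, is open, elementary abelian and countably infinite. Hence $C_i$ is a closed subgroup of $\hat\Theta\cong E_p$ with countably based quotient. Its Pontryagin dual is an $\FF_p$-space of dimension $2^{\aleph_0}$, so $C_i\cong E_p$. Now $(*)$ gives $C(\Gamma,K)\cong\mathcal C_p$. \hfill$\Box$

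\medskip
\noindent{\bf Remark.} The same proofs give Theorems B and C, with $c=0$, for every finitely generated virtually free group which is not virtually cyclic. This includes all non-uniform lattices in ${\rm SL}_2(\mathbb R)$.

\section{The congruence kernel of a cusp}

In this section $k$ is a function field of characteristic $p$, the group $\mathbf G$ has $k$-rank one, and $\mathbf U$ is the unipotent radical of a minimal parabolic $k$-subgroup.

The relative root system is of type $A_1$ or $BC_1$. By [BT, 3.17], $\mathbf U$ has a central $k$-subgroup $\mathbf Z$, possibly trivial, such that $\mathbf V=\mathbf U/\mathbf Z$ and $\mathbf Z$ are vector groups on which a maximal $k$-split torus acts through a root and its square, respectively. The commutator map
$$\omega:\mathbf V\times\mathbf V\longrightarrow\mathbf Z$$
is a bi-additive polynomial map with $\omega(tx,ty)=t^2\omega(x,y)$. It is therefore bilinear, and $\mathbf Z_0=[\mathbf U,\mathbf U]$ is the linear span of its values. The commutative group $\mathbf U/\mathbf Z_0$ has exponent $p$, since over the algebraic closure it is generated by images of root groups.

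\begin{lem}
Let $\Theta$ have finite index in $\mathbf U(\OO)$, and let $\overline\Theta$ be its congruence completion. Then $\hat\Theta\cong E_p\times\overline\Theta$, the natural map $\hat\Theta\to\overline\Theta$ being the second projection.
\end{lem}

\noindent{\bf Proof.} The map $\mathbf U\to\mathbf V$ has a polynomial section over $k$ sending $0$ to $1$. Clearing denominators, we see that the image of $\mathbf U(\OO)$ contains an $\OO$-submodule $\Lambda$ which spans $\mathbf V(k)$.

Let $N$ be a normal subgroup of finite index in $\mathbf U(\OO)$. Its image $\overline N$ in $\mathbf V(k)$ also spans $\mathbf V(k)$. By normality $N$ contains $\sum_{x\in\overline N}\omega(x,\Lambda)$. This is an $\OO$-module which spans $\mathbf Z_0(k)$, so it contains a congruence subgroup of $\mathbf Z_0(\OO)$. Thus the profinite and congruence topologies of $\Theta$ induce the same topology on $Z=\Theta\cap\mathbf Z_0(k)$.

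It follows that $C(\Theta)=\ker(\hat\Theta\to\overline\Theta)$ meets the closure of $Z$ trivially. So $C(\Theta)$ embeds in the elementary abelian pro-$p$ group $\widehat{\Theta/Z}$, where it is a direct factor. This gives a retraction $\hat\Theta\to C(\Theta)$, and hence $\hat\Theta\cong C(\Theta)\times\overline\Theta$.

The countable group $\Theta$ has an infinite elementary abelian quotient, so $\hat\Theta$ has weight $2^{\aleph_0}$. As $\overline\Theta$ is countably based, $C(\Theta)$ has weight $2^{\aleph_0}$. Therefore $C(\Theta)\cong E_p$. \hfill$\Box$

\medskip
For simply connected $\mathbf G$, the isomorphism $C(\mathbf U(\OO))\cong E_p$ is [MPSZ, Theorem 4.20].

\section{Arithmetic lattices}

Let $\Gamma$ be an arithmetic lattice. Since $C(\Gamma)=C(\Gamma\cap\mathbf G(\OO))$, we may assume that $\Gamma\le\mathbf G(\OO)$. Let $\Pi$ be a non-empty set of primes of $\OO$, with complement $\Pi'$.

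\begin{thm}
We have
$$C^\Pi(\Gamma)\cong\hat F_\omega\amalg(E_p\times W_1)^{\amalg\XX}\amalg\dots\amalg(E_p\times W_c)^{\amalg\XX},$$
where $W_i$ is an open subgroup of $\prod_{w\in\Pi'}\mathbf U_i(\OO_w)$ and $C_i\cong E_p\times W_i$.
\end{thm}

\noindent{\bf Proof.} By Theorem C(ii) we need only compute $C_i$. By Lemma 1.3 the results of Section 5 apply to $\mathbf U_i$. The group $\Theta=\Gamma\cap\mathbf U_i(k)$ has finite index both in $\mathbf U_i(\OO)$ and in $\Gamma_i$. It is closed in $\Gamma_i$ for the topology defined by $\Pi$, and hence open. Lemma 5.1 now gives $C_i\cong E_p\times W_i$, where
$$W_i=\ker\Big(\overline\Theta\longrightarrow\prod_{w\in\Pi}\mathbf U_i(\OO_w)\Big).$$
As a $k$-variety $\mathbf U_i$ is an affine space. By the Chinese remainder theorem, $\overline\Theta$ is therefore open in $\prod_{w\notin S}\mathbf U_i(\OO_w)$. The result follows. \hfill$\Box$

\medskip
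\noindent{\bf Proof of Theorem A.} Take $\Pi'=\emptyset$ in Theorem 6.1. Then all the $W_i$ are trivial. The kernel is $\hat F_\omega$ if $c=0$, and $\mathcal C_p$ if $c>0$. \hfill$\Box$

\begin{cor}
Every open subgroup of $C(\Gamma)$ is isomorphic to $C(\Gamma)$.
\end{cor}

\noindent{\bf Proof.} Such a subgroup is $C(\Gamma)\cap\hat\Delta=C(\Delta)$ for some $\Delta$ of finite index in $\Gamma$. Apply Theorem A to $\Delta$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem D.} (i) If $\Pi'$ is empty or $\mathbf U$ is commutative, then $W_i$ is elementary abelian and countably based, so $C_i\cong E_p$. Otherwise $W_i$ is non-abelian. Now apply Theorem B.

(ii) By Theorem B the kernel determines the isomorphism types of the groups $C_i$. We recover the norms from any one of them, using the largest ring of scalars of a bilinear map (see [My]).

Let $\mathbb A'$ be the restricted product of the fields $k_w$ with $w\in\Pi'$, and let $\OO'=\prod_{w\in\Pi'}\OO_w$. Use the notation of Section 5 for $\mathbf U_i$, and let $\mathbf V_0$ be the quotient of $\mathbf V$ by the radical of $\omega$. By Theorem 6.1, the quotient $\Lambda$ of $C_i$ by its centre is a compact open subgroup of $\mathbf V_0(\mathbb A')$. The closed commutator subgroup $T$ of $C_i$ is a compact open subgroup of $\mathbf Z_0(\mathbb A')\cong\mathbb A'$.

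Let $\mathcal R$ be the ring of pairs $(f,g)$ of continuous endomorphisms of $\Lambda$ and $T$ such that
$$\omega(fx,y)=\omega(x,fy)=g\,\omega(x,y)\qquad(x,y\in\Lambda).$$
This ring depends only on the profinite group $C_i$. For two of its elements,
$$g_1g_2\,\omega(x,y)=\omega(f_1x,f_2y)=g_2g_1\,\omega(x,y).$$
The values of $\omega$ generate $T$ topologically, and $\omega$ is non-degenerate on $\Lambda$. So $\mathcal R$ is commutative.

Since $\Lambda$ and $T$ are compact and open, $\mathcal R$ contains the scalars $a\OO'$ for some non-zero $a\in\OO$. If $(f,g)\in\mathcal R$, then $g$ commutes with these scalars, and so is multiplication by some $b\in\mathbb A'$. As $b$ preserves $T$, it lies in $\OO'$. By non-degeneracy $f$ is also multiplication by $b$. Hence
$$a\OO'\subseteq\mathcal R\subseteq\OO'.$$
The total ring of fractions of $\mathcal R$ is therefore the full product $\prod_{w\in\Pi'}k_w$. Its primitive idempotents cut out the fields $k_w$, and the norm of $w$ is the order of the largest finite subfield of $k_w$. \hfill$\Box$

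\end{document}
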